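\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}

\begin{document}

\title[Approximation in exact degree two]{Approximation in exact degree two: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Refining a theorem of Davenport and Schmidt, Schleischitz showed that every real number $\zeta$ which is not algebraic of degree at most two satisfies $|\zeta-\alpha|\leq c(\zeta)H(\alpha)^{-3}$ for infinitely many real quadratic irrationals $\alpha$. We give a short proof from Minkowski's convex body theorem. It uses neither the sequence of minimal points nor a transference theorem, and it reproves the result of Davenport and Schmidt along the way. It also yields $c(\zeta)=17\max\{1,\zeta^{2}\}$, which is smaller than the constant they obtained with rational $\alpha$ allowed.
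\end{abstract}

\maketitle

{\footnotesize
\noindent{\em Keywords}: Wirsing's problem, quadratic irrational numbers, geometry of numbers \\
{\em Math Subject Classification 2020}: 11J04, 11J13, 11H06\par}

\section{Introduction}

\subsection{Outline and notation}

By Dirichlet's Theorem, an irrational real number lies within $q^{-2}$ of infinitely many fractions $p/q$. To state the analogous question in higher degree, let $H(F)$ be the largest modulus of a coefficient of the polynomial $F$, and let $H(\alpha)=H(F)$ when $F$ is the primitive minimal polynomial over $\mathbb{Z}$ of the algebraic number $\alpha$. Wirsing~\cite{wirsing} asked whether, given $\epsilon>0$, a transcendental real number always lies within $H(\alpha)^{-n-1+\epsilon}$ of infinitely many $\alpha$ of degree at most $n$. For recent progress when $n$ is large see Badziahin and Schleischitz~\cite{badsch} and Po\"els~\cite{poels}.

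The case $n=2$ was settled by Davenport and Schmidt~\cite{ds67}, without the loss of $\epsilon$. If the real number $\zeta$ is not algebraic of degree at most two and $c>\frac{160}{9}\max\{1,\zeta^{2}\}$, they found infinitely many real $\alpha$ of degree one or two with
\begin{equation} \label{eq:main}
|\zeta-\alpha|\leq cH(\alpha)^{-3}.
\end{equation}
Bugeaud~\cite[Problem~23]{bugbook} asked whether the degree may be prescribed in such statements. Schleischitz~\cite[Theorem~1.1]{sch} proved that one may insist on degree two in \eqref{eq:main}, with an effectively computable $c=c(\zeta)$. He did not compute this constant and expected it to exceed that of Davenport and Schmidt. We prove his theorem in the following explicit form.

\begin{theorem} \label{main}
Suppose that $\zeta\in\mathbb{R}$ is not algebraic of degree at most two, and put $c=17\max\{1,\zeta^{2}\}$. Then \eqref{eq:main} holds for infinitely many real quadratic irrational numbers $\alpha$.
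\end{theorem}

Section~\ref{steps} states the two steps of the argument, Section~\ref{proofs} contains all proofs, and Section~\ref{open} raises two questions. Beyond elementary facts we use only Minkowski's Theorem: {\em if $\Lambda$ is a lattice of full rank in $\mathbb{R}^{d}$, then every compact convex set that is symmetric about the origin and has volume at least $2^{d}\det\Lambda$ contains a non-zero point of $\Lambda$.}

We write $\mathbb{Z}_{\leq 2}[T]$ for the integer polynomials of degree at most two. The coefficients of $T^{2}$ and $T$ in a polynomial $F$ are denoted by $a_{F}$ and $b_{F}$.

\subsection{Previous proofs}

The only earlier proof of Schleischitz's theorem known to us is the one in~\cite{sch}. It quotes two substantial results. The first is the theorem of Davenport and Schmidt. Their proof, also presented in~\cite[Chapter~VIII]{schmidt}, follows the sequence of minimal points of the linear form $F\mapsto F(\zeta)$. One shows that three consecutive points are independent infinitely often, describes the runs of coplanar points in between, and compares successive runs to reach a contradiction. Moshchevitin's refinement~\cite{mosh} has the same structure. The second result is a transference theorem of Davenport and Schmidt~\cite{ds69}, in the version for exact degree due to Bugeaud and Teuli\'e~\cite{bt}, which rests on duality for successive minima and Eisenstein's criterion. Schleischitz applies it when \eqref{eq:main} has infinitely many rational solutions, after showing that these obstruct simultaneous approximation to $\zeta$ and $\zeta^{2}$.

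We assume neither result. The analysis of minimal points is replaced by one identity among three polynomials, the first of which minimizes the {\em product} of its size and its absolute value at $\zeta$. The transference step is replaced by writing down one polynomial.

Several ideas are inherited. The reduction to an inequality between $F(\zeta)$ and $F'(\zeta)$ is due to Davenport and Schmidt, and the minor called $v$ below already plays a central role in their method, see~\cite{ds67,mosh}. Treating rational solutions of \eqref{eq:main} as a separate, favorable case is Schleischitz's idea. Forcing a nearby root by prescribing a small value and a large derivative is the principle behind~\cite{ds69,bt}.

\section{Two auxiliary results} \label{steps}

The first step is the inequality of Davenport and Schmidt~\cite{ds67} for the linear forms $F(\zeta)$ and $F'(\zeta)$. Our contribution is the proof and the constant.

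\begin{theorem} \label{forms}
Suppose that $\zeta\in(0,1)$ is not algebraic of degree at most two. Then infinitely many non-constant $F\in\mathbb{Z}_{\leq 2}[T]$ satisfy
\begin{equation} \label{eq:forms}
|F(\zeta)|\leq \frac{64}{9}\,H(F)^{-3}\,|F'(\zeta)|.
\end{equation}
\end{theorem}

Such an $F$ has a root very close to $\zeta$, but this root may be rational. The second step, which does not involve $\zeta$, shows that any fraction can be traded for a quadratic irrational at an affordable cost.

\begin{lemma} \label{trade}
For every reduced fraction $p/q\in(0,1)$ with $q>0$ there is a real quadratic irrational number $\beta$ with
\[
H(\beta)\leq q, \qquad \Big|\beta-\frac{p}{q}\Big|<2q^{-3}.
\]
\end{lemma}

\section{Proofs} \label{proofs}

We first deduce the main result from the two steps.

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose first that $0<\zeta<1$. Let $F$ run through the polynomials of Theorem~\ref{forms}, so that $H(F)\to\infty$, and let $\alpha$ be a complex root of $F$ nearest to $\zeta$. Since $F'(\zeta)/F(\zeta)$ is the sum of $1/(\zeta-\rho)$ over the at most two roots $\rho$ of $F$, counted with multiplicity, \eqref{eq:forms} gives
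\begin{equation} \label{eq:root}
|\zeta-\alpha|\leq \frac{128}{9}H(F)^{-3}.
\end{equation}
A non-real root of $F$ has imaginary part at least $1/(2H(F))$ in modulus. So once $H(F)$ is large, $\alpha$ is real and lies in $(0,1)$.

If $\alpha$ is irrational, then $F$ is an integer multiple of its minimal polynomial, so $H(\alpha)\leq H(F)$, and we put $\beta=\alpha$. If $\alpha=p/q$ in lowest terms, then $q$ divides the leading coefficient of $F$, so $q\leq H(F)$, and we take $\beta$ from Lemma~\ref{trade}. Either way $\beta$ is a real quadratic irrational with
\begin{equation} \label{eq:unit}
|\zeta-\beta|\leq \Big(\frac{128}{9}+2\Big)H(\beta)^{-3}=\frac{146}{9}H(\beta)^{-3}.
\end{equation}
As $\alpha$ tends to the irrational number $\zeta$, we have $q\to\infty$ in the second case. Hence $\beta\to\zeta$. Since $\beta\neq\zeta$, infinitely many distinct $\beta$ occur.

The maps $x\mapsto -x$ and $x\mapsto 1/x$ preserve degree and height. The first reduces the theorem to $\zeta>0$. If $\zeta>1$, we apply \eqref{eq:unit} to $1/\zeta$ and use $|\zeta-1/\beta|=|\zeta/\beta|\cdot|1/\zeta-\beta|$. Here $\zeta/\beta\to\zeta^{2}$, and the claim follows because $146/9<17$.
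\end{proof}

For Theorem~\ref{forms}, fix $\zeta\in(0,1)$ not algebraic of degree at most two, and put
\[
\|F\|=\max\{|a_{F}|,|b_{F}|,|a_{F}+b_{F}|\}, \qquad \kappa=\frac{4}{3}.
\]
The third entry in the maximum serves only to keep the constant small. The number $a_{F}\zeta^{2}+b_{F}\zeta=\zeta\big(\zeta(a_{F}+b_{F})+(1-\zeta)b_{F}\big)$ has modulus at most $\|F\|$. If $F\in\mathbb{Z}_{\leq 2}[T]$ and $|F(\zeta)|<1$, the constant coefficient of $F$ is therefore an integer of modulus less than $\|F\|+1$. Thus
\begin{equation} \label{eq:height}
H(F)\leq \|F\| \qquad \text{whenever } |F(\zeta)|<1.
\end{equation}
We also need Dirichlet's Theorem in the following form. For every $X\geq 2$ there is a non-constant $F\in\mathbb{Z}_{\leq 2}[T]$ with
\begin{equation} \label{eq:dir}
\|F\|<X, \qquad |F(\zeta)|\leq \kappa X^{-2}.
\end{equation}
Indeed, $\|F\|\leq Y$ defines a hexagon of area $3Y^{2}$ in the $(a_{F},b_{F})$-plane. So the body $\|F\|\leq Y$, $|F(\zeta)|\leq\kappa Y^{-2}$ has volume $8$ and contains a non-zero integer polynomial. As $Y<X$ tends to $X$, only finitely many polynomials occur, and one of them satisfies \eqref{eq:dir}. It is not constant since $\kappa X^{-2}<1$.

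\begin{proof}[Proof of Theorem~\ref{forms}]
To each large $X$ we attach three polynomials $P,Q,R$, and we show that one of them satisfies \eqref{eq:forms}.

\smallskip
{\em Choice of $P,Q,R$.} Among the non-constant $P\in\mathbb{Z}_{\leq 2}[T]$ with $\|P\|\leq X$, take one for which $\|P\|\cdot|P(\zeta)|$ is least, and put $N=\|P\|\geq 1$. By \eqref{eq:dir} we have $0<N|P(\zeta)|\leq\kappa/X$. Hence $N\to\infty$ as $X\to\infty$, in view of \eqref{eq:height}. Using \eqref{eq:dir} with $N$ in place of $X$, we get a non-constant $Q\in\mathbb{Z}_{\leq 2}[T]$ such that
\begin{equation} \label{eq:PQ}
\|Q\|<\|P\|=N, \qquad \max\{|P(\zeta)|,|Q(\zeta)|\}\leq\kappa N^{-2}.
\end{equation}

The determinant $\Delta=a_{P}b_{Q}-a_{Q}b_{P}$ is not zero. Otherwise $a_{P}Q-a_{Q}P$ and $b_{P}Q-b_{Q}P$ are integer constants, and their values at $\zeta$ have modulus at most $2\kappa/N<1$, so both vanish. Then $Q=tP$ with $|t|<1$, against the minimality of $P$.

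Thus $F\mapsto(a_{F},b_{F})$ maps $\mathbb{Z}P+\mathbb{Z}Q$ bijectively onto a plane lattice of determinant $|\Delta|$. Let $R$ be a non-zero element of $\mathbb{Z}P+\mathbb{Z}Q$ for which $M=\|R\|$ is least. Then
\begin{equation} \label{eq:R}
1\leq M\leq N, \qquad M^{2}\leq\kappa|\Delta|, \qquad N|P(\zeta)|\leq M|R(\zeta)|.
\end{equation}
The middle estimate is Minkowski's Theorem for the hexagon, and the last one is the minimality of $P$.

\smallskip
{\em The identity.} Since $P,Q,R$ are linearly dependent,
\[
0=\begin{vmatrix}
a_{P} & P'(\zeta) & P(\zeta)\\
a_{Q} & Q'(\zeta) & Q(\zeta)\\
a_{R} & R'(\zeta) & R(\zeta)
\end{vmatrix}
=v\,a_{R}-u\,R'(\zeta)+\Delta\,R(\zeta),
\]
where we used $a_{P}Q'(\zeta)-a_{Q}P'(\zeta)=\Delta$ and wrote
\[
u=a_{P}Q(\zeta)-a_{Q}P(\zeta), \qquad v=P'(\zeta)Q(\zeta)-P(\zeta)Q'(\zeta).
\]
With \eqref{eq:R} this yields
\begin{equation} \label{eq:key}
M^{2}|R(\zeta)|\leq\kappa\big(|uR'(\zeta)|+M|v|\big).
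\end{equation}
From \eqref{eq:PQ} and the trivial bound $|F'(\zeta)|\leq 3\|F\|$ we get $|u|\leq 2\kappa/N$ and $|v|\leq 6\kappa/N$, and then $|R(\zeta)|\leq 12\kappa^{2}/N$ by \eqref{eq:key}. So the non-zero numbers $P(\zeta),Q(\zeta),R(\zeta)$ all tend to $0$ as $X\to\infty$.

\smallskip
{\em Conclusion.} Let $\lambda$ be the least number such that
\[
|F'(\zeta)|\leq\lambda\|F\|^{3}|F(\zeta)| \qquad \text{for all } F\in\{P,Q,R\}.
\]
By \eqref{eq:PQ} and \eqref{eq:R}, the two terms on the right of \eqref{eq:key} obey the same bound:
\begin{align*}
|uR'(\zeta)| &\leq \frac{2\kappa}{N}\cdot\lambda M^{3}|R(\zeta)|\leq 2\kappa\lambda M^{2}|R(\zeta)|,\\
M|v| &\leq 2\lambda MN^{3}|P(\zeta)Q(\zeta)|\leq 2\kappa\lambda MN|P(\zeta)|\leq 2\kappa\lambda M^{2}|R(\zeta)|.
\end{align*}
Dividing \eqref{eq:key} by $M^{2}|R(\zeta)|$, we find $1\leq 4\kappa^{2}\lambda$, that is, $\lambda\geq 9/64$. Hence some $F\in\{P,Q,R\}$ has $|F'(\zeta)|\geq\frac{9}{64}\|F\|^{3}|F(\zeta)|$, and for large $X$ this gives \eqref{eq:forms} by \eqref{eq:height}. As $F(\zeta)$ is non-zero and tends to $0$, infinitely many distinct $F$ arise.
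\end{proof}

It remains to construct a quadratic irrational near a given fraction.

\begin{proof}[Proof of Lemma~\ref{trade}]
Put $r=p/q$ and note that $1\leq p<q$. As $p^{2}$ and $q^{2}$ are coprime, some integer polynomial $G=xT^{2}+y$ has $G(r)=q^{-2}$. Write it as
\[
G(T)=q^{-2}+(T-r)(aT+e), \qquad a\in\mathbb{Z},\quad e\in\mathbb{Q}.
\]
Adding $(qT-p)(kT+l)$ with $k,l\in\mathbb{Z}$ keeps $G$ in $\mathbb{Z}_{\leq 2}[T]$ and replaces $(a,e)$ by $(a+kq,e+lq)$. Choosing first $l$ and then $k$, we arrange that
\[
q/2\leq|e|\leq q, \qquad 0<|a|\leq q, \qquad ae>0.
\]
The coefficients of $G$ are $a$, $e-ar$ and $q^{-2}-er$. Since $a$ and $e$ have the same sign and $|er|\leq p\leq q-1$, we get $H(G)\leq q$.

The two points $t=r\pm 2q^{-3}$ are positive, so at both of them $at+e$ has the sign of $e$ and modulus greater than $q/2$. The two values of $(t-r)(at+e)$ therefore have opposite signs and modulus greater than $q^{-2}$. Hence $G$ changes sign between these points. As $G(r)\neq 0$, it has a real root $\beta$ with
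\[
0<|\beta-r|<2q^{-3}\leq q^{-2}.
\]
If $\beta$ were rational, its denominator would divide $a$, forcing $|\beta-r|\geq 1/(|a|q)\geq q^{-2}$. So $\beta$ is a quadratic irrational, and $H(\beta)\leq H(G)\leq q$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{remark} \label{better}
A little more care in \eqref{eq:root} shows that every $c>\frac{82}{9}\max\{1,\zeta^{2}\}$ is admissible. If $F$ is linear, \eqref{eq:root} holds with $64/9$ in place of $128/9$. If $F$ has a second root $\alpha'\neq\alpha$, then $|\alpha-\alpha'|\geq 1/H(F)$. For large $H(F)$ this gives $|\zeta-\alpha'|^{-1}\leq 2H(F)$ and so $|\zeta-\alpha|^{-1}\geq\frac{9}{64}H(F)^{3}-2H(F)$. If $\alpha=p/q$ is a double root, then $q^{2}\leq H(F)$, and \eqref{eq:root} gives $|\zeta-\alpha|\leq\frac{128}{9}q^{-6}\leq\frac{64}{9}q^{-3}$. In all cases \eqref{eq:unit} holds with the constant $\frac{64}{9}+2+o(1)$.
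\end{remark}

\section{Some open problems} \label{open}

We have no reason to think that the constant in Remark~\ref{better} is optimal.

\begin{problem}
Find the infimum of the numbers $C$ such that Theorem~\ref{main} holds, for all $\zeta$ as in its statement, with $c=C\max\{1,\zeta^{2}\}$.
\end{problem}

The proof of Theorem~\ref{forms} depends on the fact that $F(\zeta)$, $F'(\zeta)$ and one further coordinate determine $F$. This is special to degree two. For results in exact degrees three to seven see~\cite{sch2}.

\begin{problem}
Can polynomials that minimize a product $H(F)^{s}|F(\zeta)|$, for a suitable $s>0$, be used to improve the known exponents in Wirsing's problem for $n=3$, in bounded or in exact degree?
\end{problem}

\end{document}
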